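\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Irred}{\operatorname{Irred}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\textup{(T)}}
\newcommand{\uu}{\mathrm u}
\newcommand{\one}{{(1)}}
\newcommand{\two}{{(2)}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The Delorme-Guichardet theorem for quantum groups]
{A short proof of the Delorme-Guichardet theorem for discrete quantum groups}
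\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kyed's theorem characterizing property
(T) of a discrete quantum group by the vanishing of first cohomology and by the
boundedness of conditionally negative functionals. The proof rests on one linear
inequality for states, which can be differentiated at the counit.
\end{abstract}

\maketitle

\section{Introduction}

A countable group has Kazhdan's property $\T$ if each of its unitary
representations with almost invariant vectors fixes a non-zero vector. By the
theorem of Delorme and Guichardet \cite{delorme,guichardet}, this happens exactly
when the first cohomology vanishes for all unitary representations; see
\cite{BHV} for a textbook account. Fima \cite{fima} defined property $\T$ for a
discrete quantum group $\hat\GG$, and Kyed extended the cohomological description
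to that setting. His result is phrased in terms of the Hopf $*$-algebra
$\Pol(\GG)$ of the compact dual, its counit $\eps$ and its universal $C^*$-norm
$\|\cdot\|_\uu$.

\begin{thm*}[Kyed, \cite{kyed}]
The following conditions on a discrete quantum group $\hat\GG$ are equivalent.
\begin{itemize}
\item[(i)] $\hat\GG$ has property $\T$.
\item[(ii)] $\hat\GG$ is of Kac type, and all normalized, hermitian,
conditionally negative functionals on $\Pol(\GG)$ are $\|\cdot\|_\uu$-bounded.
\item[(iii)] $H^1(\Pol(\GG),H)=0$ for every $*$-representation of $\Pol(\GG)$ on a
Hilbert space $H$.
\end{itemize}
\end{thm*}

In \cite{kyed}, the implication (i)$\Rightarrow$(ii) combines Fima's theorems on
Kazhdan pairs and on the Kac property, a version of property $\T$ with continuity
constants, a quantum Akemann-Walter theorem, Sch\"urmann's Schoenberg
correspondence, and a theorem of Lindsay and Skalski \cite{LS} on norm continuous
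convolution semigroups. The implication (ii)$\Rightarrow$(iii) doubles a cocycle
to make it real, applies a theorem of Vergnioux on real cocycles, and ends with a
Chebyshev center argument. The implication (iii)$\Rightarrow$(i) uses the open
mapping theorem on a Fr\'echet space of cocycles. Several of these steps have
since been generalized: see \cite{DFKS} for Vergnioux's theorem, and \cite{DSV,SV}
for Kazhdan pairs and generators on locally compact quantum groups.

The purpose of this note is to show that most of this machinery can be dispensed
with. A single direct sum argument shows that each of (i) and (iii) produces an
element $X\in\Pol(\GG)$ with $\eps(X)=0$ such that
\begin{equation}\label{key}
\|\varphi-\eps\|\leq 2\varphi(X)\quad\text{for every state $\varphi$.}
\end{equation}
Both sides of \eqref{key} scale linearly in $\varphi-\eps$, so the inequality
passes to derivatives of paths of states issuing from $\eps$. This bounds every
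functional $\psi$ as in (ii) explicitly, by $\|\psi\|\leq-2\psi(X)$. Continuity
constants, the Akemann-Walter theorem, norm continuous semigroups and the Fr\'echet
topology then play no role. The Kac property becomes a consequence of the
boundedness, so Fima's theorems are not needed either. Finally, a cocycle only has
to be \emph{dominated} by some $\psi$, and for this no notion of reality is
required.

Two ingredients of Kyed's proof remain, just as their counterparts do in the group
case: the exponentiation of $\psi$ and Vergnioux's formula. We prove what we need
of each in a few lines. Thus we quote only the basic theory of compact quantum
groups, which is stated in Section \ref{prelim}. The quantum Akemann-Walter
theorem, the other main result of \cite{kyed}, comes out as Corollary \ref{AW}.

The individual devices have precedents. The element $X$ is a variant of the
Laplacian in the spectral criterion of \cite{kyed}, and \eqref{key} expresses the
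fact that it dominates the complement of the Kazhdan projection of \cite{KS}. For
groups, a related inequality was derived from the vanishing of cohomology by Netzer
and Thom \cite[Section 5]{NTh}, and Ozawa \cite[Lemma 3]{ozawa} transferred
inequalities from states to conditionally negative functions by differentiation.
The direct sum of coboundaries in Proposition \ref{element} is familiar from the
group case, and Lemma \ref{inner} is a standard approximate unit argument. Further
credits accompany Lemmas \ref{exp} and \ref{dominate}.

\medskip
\noindent\emph{Structure.}
Section \ref{prelim} fixes the definitions. Section \ref{states} constructs $X$ and
proves \eqref{key}. Section \ref{cocycles} contains three lemmas that do not
involve property $\T$, and Section \ref{main} deduces the theorem.

\medskip
\noindent\emph{Notation.}
Inner products are linear in the first variable and $*$-representations are
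unital. We use Sweedler's notation $\Delta(a)=a_\one\otimes a_\two$, with the
summation suppressed.

\section{Preliminaries on quantum groups}\label{prelim}

The facts recalled here can be found in \cite{wor} and \cite[Chapter 1]{NT}. Let
$\GG$ be a compact quantum group with discrete dual $\hat\GG$. As in \cite{kyed} we
assume that $C(\GG)$ is separable, so that the set $\Irred(\GG)$ of classes of
irreducible unitary corepresentations is countable. Choose a unitary matrix
$u^\alpha=(u^\alpha_{jk})$ in each class $\alpha$. The entries of these matrices
form a basis of a Hopf $*$-algebra $A=\Pol(\GG)$, with antipode $S$ and
\[
\Delta(u^\alpha_{jk})=\sum_l u^\alpha_{jl}\otimes u^\alpha_{lk},\qquad
\eps(u^\alpha_{jk})=\delta_{jk}.
\]
We put $I=\ker\eps\subseteq A$, and $a^\circ=a-\eps(a)1\in I$ for $a\in A$.

The norm $\|a\|_\uu$ is the supremum of $\|\pi(a)\|$ over all $*$-representations
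$\pi$, and $C(\GG_\uu)$ is the completion of $A$. Boundedness and norms of linear
maps on $A$ always refer to $\|\cdot\|_\uu$. A \emph{state} on $A$ is a linear
functional $\varphi$ with $\varphi(1)=1$ and $\varphi(a^*a)\geq0$ for all $a$. Since
$\sum_j u^{\alpha*}_{jk}u^\alpha_{jk}=1$, each $u^\alpha_{jk}$ acts as a contraction
on the GNS space of $\varphi$. Hence $\varphi$ is a vector state of a
$*$-representation by bounded operators.

One says that $\hat\GG$ is of \emph{Kac type} if the Haar state of $\GG$ is a trace.
We use the following standard description; see \cite[Section 1.7]{NT}.

\begin{thm}[Woronowicz]\label{wor}
There are positive invertible scalar matrices $Q_\alpha$, $\alpha\in\Irred(\GG)$,
such that for each $t\in\RR$ the formula
$\chi_t(u^\alpha_{jk})=(Q_\alpha^{it})_{jk}$ defines a unital $*$-homomorphism
$\chi_t\colon A\to\CC$, and such that the following are equivalent: $\hat\GG$ is of
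Kac type; $Q_\alpha=1$ for all $\alpha$; $S(a^*)=S(a)^*$ for all $a\in A$.
\end{thm}

\begin{defi}\label{T}
Let $\pi\colon A\to B(H)$ be a $*$-representation. A vector $\xi\in H$ is invariant
if $\pi(x)\xi=0$ for all $x\in I$. A sequence of unit vectors $\xi_n$ is almost
invariant if $\pi(x)\xi_n\to0$ for all $x\in I$. We say that $\hat\GG$ has property
$\T$ if every $*$-representation with an almost invariant sequence has a non-zero
invariant vector.
\end{defi}

\begin{rem}
This agrees with Fima's definition. Indeed, the unitary corepresentations of
$\hat\GG$ are the families $V^\alpha=(\id\otimes\pi)u^\alpha$ with $\pi$ a
$*$-representation \cite{SW}, and Fima measures invariance by the quantities
\[
\|V^\alpha(e_k\otimes\xi)-e_k\otimes\xi\|^2
=\sum_j\|\pi(u^\alpha_{jk}-\delta_{jk}1)\xi\|^2,
\]
where $(e_k)$ is the standard basis. The countably many elements
$u^\alpha_{jk}-\delta_{jk}1$ span $I$, so the two notions of invariance coincide,
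and so do the two notions of almost invariance.
\end{rem}

\begin{defi}
A cocycle for $\pi\colon A\to B(H)$ is a linear map $c\colon A\to H$ with
\[
c(ab)=\pi(a)c(b)+\eps(b)c(a)\qquad(a,b\in A).
\]
It is inner if $c(a)=\pi(a^\circ)\xi$ for some $\xi\in H$ and all $a$, and $H^1(A,H)$
is the space of cocycles modulo inner ones. A generator is a linear functional
$\psi\colon A\to\CC$ which is normalized, hermitian and conditionally negative,
that is,
\[
\psi(1)=0,\qquad \psi(a^*)=\overline{\psi(a)}\quad(a\in A),\qquad
\psi(x^*x)\leq0\quad(x\in I).
\]
\end{defi}

Note that every cocycle satisfies $c(1)=0$, and hence $c(a)=c(a^\circ)$.

\section{Property (T) in terms of a single element}\label{states}

\begin{defi}
A Kazhdan element is a self-adjoint $X\in I$ such that $\pi(X)\geq1$ for every
$*$-representation $\pi$ without non-zero invariant vectors.
\end{defi}

A Kazhdan element forces property $\T$, because $\pi(X)\xi_n\to0$ for any almost
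invariant sequence. The converse and the Guichardet half of the theorem come from
one construction.

\begin{prop}\label{element}
If there is no Kazhdan element, then some $*$-representation without non-zero
invariant vectors has both an almost invariant sequence and a non-inner cocycle.
\end{prop}

\begin{proof}
Let $x_1,x_2,\dots$ span $I$. As $2^n\sum_{k\leq n}x_k^*x_k$ is not a Kazhdan element,
there are a $*$-representation $(\pi_n,H_n)$ without non-zero invariant vectors and
a unit vector $\xi_n\in H_n$ with $\sum_{k\leq n}\|\pi_n(x_k)\xi_n\|^2<2^{-n}$.
Consequently
\[
\sum_n\|\pi_n(x)\xi_n\|^2<\infty\qquad(x\in I).
\]
The representation $\bigoplus_n\pi_n$ has no non-zero invariant vector, the sequence
$(\xi_n)$ is almost invariant for it, and $c(a)=(\pi_n(a^\circ)\xi_n)_n$ is a cocycle
with values in $\bigoplus_nH_n$. If $c$ were inner, given by a vector $(\eta_n)_n$,
then each $\eta_n-\xi_n$ would be invariant and hence zero. This contradicts
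$\sum_n\|\eta_n\|^2<\infty$.
\end{proof}

\begin{prop}\label{ineq}
If $X$ is a Kazhdan element, then $\|\varphi-\eps\|\leq2\varphi(X)$ for every state
$\varphi$.
\end{prop}

\begin{proof}
Write $\varphi(a)=\ip{\pi(a)\xi}{\xi}$. The invariant vectors form a reducing
subspace on which $\pi(I)$ vanishes; let $\eta$ be the component of $\xi$ in its
orthogonal complement. Then $\varphi(x)=\ip{\pi(x)\eta}{\eta}$ for $x\in I$. Taking
$x=X$ gives $\|\eta\|^2\leq\varphi(X)$, and taking $x=a^\circ$ gives
\[
|\varphi(a)-\eps(a)|\leq\|a^\circ\|_\uu\|\eta\|^2\leq2\|a\|_\uu\,\varphi(X).\qedhere
\]
\end{proof}

\section{Cocycles and generators}\label{cocycles}

Let $J$ be the kernel of $\eps$ on $C(\GG_\uu)$, and fix an approximate unit
$(e_\lambda)$ for $J$ consisting of positive contractions.

\begin{lem}\label{inner}
Every bounded cocycle is inner.
\end{lem}

\begin{proof}
Extend the cocycle $c$ to $C(\GG_\uu)$ by continuity, and let $\xi$ be a weak
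cluster point of the bounded net $c(e_\lambda)$. For $x\in I$ we have
$\pi(x)c(e_\lambda)=c(xe_\lambda)\to c(x)$, so $c(x)=\pi(x)\xi$.
\end{proof}

The next lemma is the part of the Schoenberg correspondence that we need. The
result and the use of sesquilinear forms are due to Sch\"urmann \cite{schurmann},
and the product formula at the end of the proof is used in the same spirit in
\cite[Lemma 3.1]{SchV}.

\begin{lem}[Sch\"urmann]\label{exp}
For every generator $\psi$ there are states $\varphi_t$, $t>0$, such that
$(\eps-\varphi_t)/t\to\psi$ pointwise on $A$ as $t\to0$.
\end{lem}

\begin{proof}
The sesquilinear forms on $A$ constitute an algebra under
\[
(P\star Q)(a,b)=P(a_\one,b_\one)\,Q(a_\two,b_\two).
\]
If $P$ and $Q$ are positive semidefinite, then so is $P\star Q$, being the pull-back
of $P\otimes Q$ by $\Delta$. For a functional $\omega$ put
$\tilde\omega(a,b)=\omega(b^*a)$. Then $\tilde\eps$ is the unit, and since $\Delta$ is
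a $*$-homomorphism, $\omega\mapsto\tilde\omega$ turns the convolution
$\omega\star\mu=(\omega\otimes\mu)\Delta$ into the product of forms. Any finite subset
of $A$ lies in a subcoalgebra spanned by the entries of finitely many $u^\alpha$.
The forms on such a subcoalgebra make up a finite dimensional algebra, in which the
limits below may be computed.

In particular, $\varphi_t=\sum_{k\geq0}(-t)^k\psi^{\star k}/k!$ converges pointwise,
$\varphi_t(1)=1$, and $(\eps-\varphi_t)/t\to\psi$. To see that $\varphi_t$ is positive,
let $R(a,b)=\psi(a)\overline{\psi(b)}$ and $P_s=\tilde\eps-s\tilde\psi+s^2R$ for
$s>0$. Since
\[
\psi(a^*a)=\psi(a^{\circ*}a^\circ)+\overline{\eps(a)}\psi(a)+\eps(a)\overline{\psi(a)},
\]
we can complete the square:
\[
P_s(a,a)=|\eps(a)-s\psi(a)|^2-s\,\psi(a^{\circ*}a^\circ)\geq0 .
\]
In any unital Banach algebra one has $(1+v/n+w/n^2)^n\to e^v$. Therefore
\[
\varphi_t(a^*a)=\lim_{n\to\infty}P_{t/n}^{\star n}(a,a)\geq0.\qedhere
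\]
\end{proof}

The functional $\theta$ in the following proof, and its product formula, are due to
Vergnioux, up to the order of the legs; see \cite{kyed} and \cite[Section 2]{DFKS}.
Passing to the hermitian part of $\theta$ makes a reality assumption on the cocycle
unnecessary.

\begin{lem}\label{dominate}
Suppose that $\hat\GG$ is of Kac type. For every cocycle $c$ there is a generator
$\psi$ with $\|c(y)\|^2\leq-\psi(y^*y)$ for all $y\in I$.
\end{lem}

\begin{proof}
The map $a\mapsto a^\dagger=S(a)^*$ is conjugate linear and multiplicative, and
$\eps(a^\dagger)=\overline{\eps(a)}$. Define a linear functional by
$\theta(a)=\ip{c(a_\two)}{c(a_\one^\dagger)}$. Let $x,y\in I$. Applying $c$ to the
antipode identity $S(x_\one)x_\two=0$ and to its adjoint $x_\two^*x_\one^\dagger=0$
gives
\[
\pi(S(x_\one))c(x_\two)=-c(S(x)),\qquad \pi(x_\two^*)c(x_\one^\dagger)=-c(x^*).
\]
Expanding both entries of
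$\theta(xy)=\ip{c(x_\two y_\two)}{c(x_\one^\dagger y_\one^\dagger)}$ by the cocycle
rule, we obtain
\begin{align*}
\theta(xy)&=\ip{\pi(S(x_\one)x_\two)c(y_\two)}{c(y_\one^\dagger)}+\eps(y)\theta(x)\\
&\qquad+\ip{c(y)}{\pi(x_\two^*)c(x_\one^\dagger)}
+\ip{\pi(S(x_\one))c(x_\two)}{c(y^\dagger)}\\
&=-\ip{c(y)}{c(x^*)}-\ip{c(S(x))}{c(y^\dagger)}.
\end{align*}
Now take $x=y^*$. By Theorem \ref{wor} we have $S(y^*)=y^\dagger$, so
\[
\theta(y^*y)=-\|c(y)\|^2-\|c(y^\dagger)\|^2 .
\]
Since $\theta(1)=0$, the hermitian part
$\psi(a)=\frac12\bigl(\theta(a)+\overline{\theta(a^*)}\bigr)$ is a generator with the
required property.
\end{proof}

\section{The Delorme-Guichardet theorem}\label{main}

We can now prove the theorem from the introduction, with two further equivalent
conditions.

\begin{thm}\label{DG}
The following conditions on a discrete quantum group $\hat\GG$ are equivalent.
\begin{itemize}
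\item[(i)] $\hat\GG$ has property $\T$.
\item[(ii)] $\hat\GG$ is of Kac type and every generator is bounded.
\item[(iii)] $H^1(\Pol(\GG),H)=0$ for every $*$-representation
$\pi\colon\Pol(\GG)\to B(H)$.
\item[(iv)] There is a Kazhdan element.
\item[(v)] Every generator is bounded.
\end{itemize}
Moreover, $\|\psi\|\leq-2\psi(X)$ for every generator $\psi$ and every Kazhdan
element $X$.
\end{thm}

\begin{proof}
We have observed that (iv) implies (i), and by Proposition \ref{element} each of (i)
and (iii) implies (iv). It remains to prove
(iv)$\Rightarrow$(v)$\Rightarrow$(ii)$\Rightarrow$(iii).

\smallskip
(iv)$\Rightarrow$(v). Let $X$ be a Kazhdan element and $\psi$ a generator, and take
the states $\varphi_t$ of Lemma \ref{exp}. By Proposition \ref{ineq},
\[
|\eps(a)-\varphi_t(a)|\leq2\varphi_t(X)\|a\|_\uu\qquad(a\in A).
\]
Divide by $t$ and let $t\to0$. Since $\eps(X)=0$, this yields
$|\psi(a)|\leq-2\psi(X)\|a\|_\uu$.

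\smallskip
(v)$\Rightarrow$(ii). Let $d(a)=\frac{d}{dt}\chi_t(a)|_{t=0}$, with $\chi_t$ as in
Theorem \ref{wor}. As $\chi_0=\eps$, the functional $d$ is hermitian and satisfies
$d(ab)=\eps(a)d(b)+\eps(b)d(a)$. So $d$ is a cocycle for the one-dimensional
representation $\eps$. It is also a generator, since it vanishes at $1$ and on
$I^2$. By (v) and Lemma \ref{inner} it is inner, and the only inner cocycle for
$\eps$ is zero. But $d(u^\alpha_{jk})=i(\log Q_\alpha)_{jk}$, so $Q_\alpha=1$ for all
$\alpha$ and $\hat\GG$ is of Kac type.

\smallskip
(ii)$\Rightarrow$(iii). Given a cocycle $c$, take $\psi$ as in Lemma \ref{dominate}.
It is bounded by (ii), so
\[
\|c(a)\|^2=\|c(a^\circ)\|^2\leq\|\psi\|\,\|a^\circ\|_\uu^2\leq4\|\psi\|\,\|a\|_\uu^2
\qquad(a\in A),
\]
and $c$ is inner by Lemma \ref{inner}.
\end{proof}

We close with the quantum version of the theorem of Akemann and Walter \cite{AW},
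which was a step in the original proof and is here a by-product.

\begin{cor}[Kyed, \cite{kyed}]\label{AW}
A discrete quantum group $\hat\GG$ has property $\T$ if and only if, for nets of
states on $C(\GG_\uu)$, pointwise convergence to $\eps$ implies norm convergence.
\end{cor}

\begin{proof}
Assume property $\T$ and let $X$ be a Kazhdan element. If $\varphi_i\to\eps$
pointwise, then $\|\varphi_i-\eps\|\leq2\varphi_i(X)\to0$. Conversely, suppose that
$\pi$ has an almost invariant sequence $(\xi_n)$ but no non-zero invariant vector.
The vector states $\varphi_n$ of the $\xi_n$ converge to $\eps$ pointwise on $A$, and
hence on $C(\GG_\uu)$. The restriction of $\pi$ to $J$ is non-degenerate, so
$\lim_\lambda\varphi_n(e_\lambda)=1$, whereas $\eps(e_\lambda)=0$. Thus
$\|\varphi_n-\eps\|\geq1$ for all $n$.
\end{proof}

\end{document}
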